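# Luecking's tent-space embedding problem for arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar-Hernández and Galanopoulos characterized the measures $\mu$ for which the analytic tent space $AT_p^q(\alpha)$ embeds in $T_t^s(\mu)$. We solve this problem on the disc with the power weight replaced by an arbitrary radial weight, for all $0<p,t<\infty$ and $0<q,s\le\infty$. The weight need not be doubling, smooth or absolutely continuous. As consequences, we describe the Carleson measures of every radially weighted Bergman space and prove the reproducing kernel thesis for Carleson embeddings of every $A^2_\omega$.

## 1. The problem and previous results

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $z=e^{-y+i\theta}$. Measures on $\mathbb D$ are positive, Borel and finite on compact sets. Let $\Gamma(\xi)=\{z:|e^{i\xi}-z|<2(1-|z|^2)\}$, and let $S(I)$ be the Carleson square over an arc $I$, with $S(\mathbb T)=\mathbb D$. Put
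$$
\|f\|_{T_t^s(\mu)}=\Big\|\Big(\int_{\Gamma(\cdot)}|f|^t d\mu\Big)^{1/t}\Big\|_{L^s(\mathbb T)}\quad(s<\infty),\qquad
\|f\|_{T_t^\infty(\mu)}^t=\sup_I\frac1{|I|}\int_{S(I)}|f|^t(1-|z|)\,d\mu .
$$

A *radial weight* is any finite positive Borel measure $\omega$ on $(0,1)$ with $\omega((r,1))>0$ for all $r<1$. We write $T_p^q(\omega)$ for the tent space of the measure $d\omega(r)\,d\theta/(1-r)$, and $AT_p^q(\omega)$ for its analytic elements. The choice $d\omega=(1-r)^{\alpha-1}r\,dr$ gives $AT_p^q(\alpha)$. The case $q=p$ is the Bergman space $A^p_\omega$, with $\|f\|^p=\int M_p(r,f)^p\,d\omega(r)$, where $M_p(r,f)$ is the integral mean.

Luecking's problem [L], posed for power weights, is to determine when
$$
\mathbf C=\sup\{\|f\|_{T_t^s(\mu)}: f\text{ analytic},\ \|f\|_{T_p^q(\omega)}\le1\}
$$
is finite. The best previous results known to me are these.

* **Power weights, finite exponents.** This is the main theorem of Aguilar-Hernández and Galanopoulos [AG]. Chen [C] treats the ball, and Lv and Pau [LP] treat Hardy spaces.
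* **Two-sided doubling weights, $q=s=\infty$.** This is due to Chen and Liu [CL].
* **The Bergman case $q=p$, $s=t$.** Peláez and Rättyä [PR] treat doubling weights; see also [PRS], which uses cones with vertices inside the disc. Pau and Peláez [PP] treat a class of smooth rapidly decreasing weights.

For general radial weights, maximal theorems on $AT_p^q(\omega)$ are proved in [AMPR].

Theorem 1 below removes every hypothesis on the radial weight, for all four exponents at once. To my knowledge it is new already for one-sided doubling weights, and for general weights it is new already when $p=q=s=t=2$. We work only on the disc.

## 2. Results

Implicit constants may depend on the exponents, on $\omega$ and on the skeleton defined next. They never depend on $\mu$, on functions, or on indices.

### The skeleton of a weight

A *skeleton* for $(\omega,p)$ consists of heights $\frac12\ge y_0>y_1>\dots\to0$, frequencies $0\le a_j<b_j$ $(j\ge1)$, and a positive continuous function $W$ on $(0,y_0]$. With
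$$
\delta_j=\frac1{b_j-a_j},\qquad V_j(y)=W(y_j)\max\{e^{a_j(y_j-y)},e^{b_j(y_j-y)}\},
$$
we require, for some $c_0>0$ and all $j\ge1$:

* **(S1)** $\sum_{k\ge0}W(y_k)^{-p}e^{-pxy_k}\asymp\int r^{px}d\omega(r)$ for $x\ge0$.
* **(S2)** $W\asymp V_j$ on $[y_{j+1},y_{j-1}]$.
* **(S3)** $V_j(y_k)\lesssim e^{-c_0|j-k|}W(y_k)$ for $k\ge0$.
* **(S4)** $\delta_j\lesssim\min(y_{j-1}-y_j,\ y_j-y_{j+1})$.

Every radial weight has a skeleton, computed from its moments. Put
$$
\Phi(x)=\frac1p\log\int r^{px}d\omega,\quad Y=-\Phi',\quad W(y)=\sup_{x\ge0}e^{-xy-\Phi(x)},\quad D(x,y)=\log W(y)+xy+\Phi(x).
$$
Choose $x_0>0$ with $Y(x_0)\le\frac12$. Given $x_j$, put $y_j=Y(x_j)$ and let $x_{j+1}$ be the first $x>x_j$ with
$$
\min\{D(x,y_j),\,D(x_j,Y(x))\}=1 .
$$
Finally set $[a_j,b_j]=\{x\ge0:D(x,y_j)\le1\}$. Section 3 proves that this is a skeleton, which we call *canonical*.

### The main theorem

Fix any skeleton. For $j\ge1$ define the annuli
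$$
B_j=\Big\{z:\ \frac{y_j+y_{j+1}}2<y\le\frac{y_{j-1}+y_j}2\Big\},\qquad \Omega=\bigcup_jB_j .
$$
The set $\mathbb D\setminus\Omega$ is relatively compact in $\mathbb D$. For $z\in B_j$, let $J_z$ be the open arc centred at $\theta$ of length
$$
\rho(z)=\min(y,\ \delta_j+|y-y_j|)\asymp\delta_j+|y-y_j| .
$$

For a dyadic arc $I\neq\mathbb T$, let $Q_I=\{z:\theta\in I,\ |I|/2<y\le|I|\}$. Let $Q_{\mathbb T}=\{|z|<e^{-\pi}\}$. Put $Q_{j,I}=B_j\cap Q_I$ and $d\nu=W(y)^t d\mu$ on $\Omega$. Define $u$ and, when $s<q$, $v$ by
$$
\frac1u=\max\Big(\frac1t-\frac1p,0\Big),\qquad \frac1v=\frac1s-\frac1q .
$$
The local data are
$$
m_{j,I}=\begin{cases}
\displaystyle\sup_{K\text{ an arc}}\Big(\frac{|I|}{|K|}\Big)^{1/p}\nu\{z\in Q_{j,I}:J_z\subset K\}^{1/t},& t\ge p,\\[3mm]
\displaystyle |I|^{1/p}\Big\|\Big(\int_{Q_{j,I}}\frac{1_{J_z}}{\rho(z)}\,d\nu(z)\Big)^{1/t}\Big\|_{L^u},& t<p .
\end{cases}
$$
For dyadic $K$, let $\langle\cdot\rangle_K$ denote the mean over $K$, and put
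$$
A_{j,K}=\Big(\sum_{I\subset K}m_{j,I}^t1_I\Big)^{1/t}.
$$

**Theorem 1.** *Let $\omega$ be any radial weight, $0<p,t<\infty$ and $0<q,s\le\infty$. Then*
$$
\mathbf C\asymp\mathcal N+\mu(\mathbb D\setminus\Omega)^{1/t},
$$
*where $\mathcal N$ is as follows, with $I$ and $K$ dyadic.*

* **(a)** *If $s<q$ and $t<p$:* $\ \mathcal N=\big\|(\sum_jA_{j,\mathbb T}^u)^{1/u}\big\|_{L^v}$.
* **(b)** *If $s<q$ and $t\ge p$:* $\ \mathcal N=\big\|\sup_{j,K}\langle A_{j,K}^\gamma\rangle_K^{1/\gamma}1_K\big\|_{L^v}$, *for any fixed $0<\gamma<v$.*
* **(c)** *If $s=q$ and $t<p$:* $\ \mathcal N=\sup_K\langle\sum_jA_{j,K}^u\rangle_K^{1/u}$.
* **(d)** *If $s=q$ and $t\ge p$:* $\ \mathcal N=\sup_{j,K}\langle A_{j,K}^t\rangle_K^{1/t}$.
* **(e)** *If $s>q$:* $\ \mathcal N=\sup_I|I|^{1/s-1/q}\|(m_{j,I})_j\|_{\ell^u}$.

For Bergman spaces the conditions simplify.

**Corollary 2.** *Let $\omega$ be any radial weight and $0<p,t<\infty$. The embedding $A^p_\omega\subset L^t(\lambda)$ is bounded if and only if*
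$$
\sup_j\ \sup_{K\text{ an arc}}\ |K|^{-t/p}\int_{\{z\in B_j:\,J_z\subset K\}}W^t\,d\lambda<\infty\qquad(t\ge p),
$$
$$
\sum_j\int_{\mathbb T}\Big(\int_{B_j}\frac{1_{J_z}(\xi)}{\rho(z)}\,W^t\,d\lambda(z)\Big)^{p/(p-t)}d\xi<\infty\qquad(t<p).
$$

**Corollary 3.** *Let $\omega$ be any radial weight, and let $k_a$ be the normalized reproducing kernels of $A^2_\omega$. The embedding $A^2_\omega\subset L^2(\lambda)$ is bounded if and only if $\sup_a\int|k_a|^2d\lambda<\infty$.*

By the area-function description of $H^s$, Theorem 1 with $t=2$ and $d\mu=|g'|^2dA$ also characterizes the bounded integration operators $f\mapsto\int_0^zfg'$ from $AT_p^q(\omega)$ to $H^s$, $s<\infty$.

### Comparison with the known theorems

Suppose $\widehat\omega(y)=\omega([e^{-y},1))$ is continuous and doubling: $\widehat\omega(2y)\le C_0\widehat\omega(y)$. Fix $\Lambda>C_0$ and take
$$
y_0=\tfrac12,\quad \widehat\omega(y_j)=\Lambda^{-j}\widehat\omega(y_0),\quad W=\widehat\omega^{-1/p},\quad a_j=1/y_{j-1},\quad b_j=1/y_j .
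$$
Then $y_{j+1}<y_j/2$ and $\delta_j\asymp y_j$, which gives (S4). Since $V_j\asymp W(y_j)$ on $(0,y_{j-1}]$, we get (S2), and (S3) for $k\ge j$. For $k<j$ we have $V_j(y_k)/W(y_k)\le\Lambda^{(j-k)/p}\exp(1-2^{j-k-1})$. Finally, (S1) holds because $\omega$ gives mass $\asymp\Lambda^{-j}$ to $\{y_{j+1}<y\le y_j\}$.

Here $\rho\asymp y$, so
$$
m_{j,I}\asymp\mu(Q_{j,I})^{1/t}\,\widehat\omega(|I|)^{-1/p}.
$$
For two-sided doubling weights, including power weights, $y_j\asymp y_{j+1}$. Each annulus then meets boundedly many generations of boxes, and conversely. The index $j$ disappears, and Theorem 1 becomes the Whitney-box form of the boundedness theorems of [AG] and [CL].

In general the index $j$ cannot be removed. If $\widehat\omega(y)=1/\log(1/y)$ near $0$, then $B_j$ contains $n_j\to\infty$ consecutive generations of boxes. Using point masses, we can prescribe $m_{j,I}$ on these boxes and make it zero elsewhere. Let $t\ge p$ and $s<q<\infty$.

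* Take $m_{j,I}=1$ on all these boxes. Then (b) fails, although the analogue $\sup m_{j,I}1_I\in L^v$ of the condition in [AG] holds.
* Take $m_{j,I}=1$ only when $I$ shares its left endpoint with an arc of the first of these generations. Then (d) holds, so the embedding holds for all $s\le q$. But the functions $A_{j,\mathbb T}$ depend on disjoint blocks of binary digits, and $\sup_jA_{j,\mathbb T}=\infty$ almost everywhere by Borel–Cantelli. So (b) cannot be replaced by (a) with $u=\infty$.

## 3. The canonical skeleton

The stopping rule is in the spirit of Lusky's block decompositions [Lu].

The function $\Phi$ is continuous on $[0,\infty)$, and smooth and strictly convex on $(0,\infty)$. Also $\Phi(x)\to-\infty$ and $\Phi(x)=o(x)$ as $x\to\infty$. Hence $Y$ decreases to $0$, $W(y)\to\infty$ as $y\to0$, and $D(x,y)\to\infty$ as $x\to\infty$. Therefore $x_{j+1}$ exists.

The function $D$ is nonnegative, convex in each variable, and zero at $(x,Y(x))$. It satisfies
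$$
D(x,y)+D(x',y')-D(x,y')-D(x',y)=(x-x')(y-y'). \tag{3.1}
$$
In particular $(x_{j+1}-x_j)(y_j-y_{j+1})\ge2$, so $x_j\to\infty$ and $y_j\to0$.

By (3.1), $D(x,y_{k+1})\ge D(x,y_k)+1$ for $x\le x_k$, and $D(x,y_{k-1})\ge D(x,y_k)+1$ for $x\ge x_k$. Thus
$$
D(x,y_k)\ge|k-j|\quad\text{if }x\le x_j,\ k\ge j,\quad\text{or if }x\ge x_j,\ k\le j. \tag{3.2}
$$

**(S1).** The ratio of the two sides is $\sum_ke^{-pD(x,y_k)}$, which is bounded by (3.2). One of $D(x_{j+1},y_j)$ and $D(x_j,y_{j+1})$ equals $1$. So, by convexity, $\min(D(x,y_j),D(x,y_{j+1}))\le1$ on $[x_j,x_{j+1}]$. On $[0,x_0]$ the function $D(\cdot,y_0)$ is bounded. This gives the lower bound.

**(S3).** We have $x_{j-1}\le a_j<x_j<b_j\le x_{j+1}$ and $D(a_j,y_j)=D(b_j,y_j)=1$. Therefore
$$
V_j(y)/W(y)=\max\{e^{1-D(a_j,y)},e^{1-D(b_j,y)}\}, \tag{3.3}
$$
and (3.2) applies.

**(S2).** If $D(x_{j+1},y_j)=1$, then $b_j=x_{j+1}$ and $D(b_j,y_{j+1})=0$. Otherwise $D(x_j,y_{j+1})=1$, and convexity in $x$ gives $D(b_j,y_{j+1})\le1$. Convexity in $y$, and the symmetric argument for $a_j$, now give
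$$
D(b_j,\cdot)\le1\text{ on }[y_{j+1},y_j],\qquad D(a_j,\cdot)\le1\text{ on }[y_j,y_{j-1}]. \tag{3.4}
$$
Together with (3.3), this proves (S2).

**(S4).** We have $1=D(b_j,y_j)=\int_{x_j}^{b_j}(y_j-Y(x))\,dx\le(b_j-a_j)(y_j-y_{j+1})$. The same argument works with $a_j$. So (S4) holds with constant $1$. ∎

## 4. An equivalent norm

### Standard tools

Let $M$ be the uncentred Hardy–Littlewood maximal operator, and $M_\varepsilon G=(M(G^\varepsilon))^{1/\varepsilon}$ for $G\ge0$. By Fefferman and Stein [FS], $M_\varepsilon$ is bounded on $L^q(\ell^p)$ when $\varepsilon<p,q<\infty$. Consequently, for arcs $K_i$, sets $E_i\subset K_i$ with $|E_i|\ge|K_i|/2$, and numbers $c_i\ge0$,
$$
\Big\|\sum c_i1_{K_i}\Big\|_{L^\tau}\lesssim\Big\|\sum c_i1_{E_i}\Big\|_{L^\tau}\qquad(0<\tau<\infty). \tag{4.1}
$$
This device comes from Frazier and Jawerth [FJ].

By the standard independence of tent norms of the aperture, we may use the dyadic forms
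$$
\|f\|_{T_t^s(\mu)}\asymp\Big\|\Big(\sum_I1_I\int_{Q_I}|f|^td\mu\Big)^{1/t}\Big\|_{L^s},\qquad
\|f\|^t_{T_t^\infty(\mu)}\asymp\sup_K\frac1{|K|}\sum_{I\subset K}|I|\int_{Q_I}|f|^td\mu .
$$

Let $P_h$ be the Poisson kernel at radius $e^{-h}$, with integral $1$, and let $P_0*G=G$. For $0<h\le1$ we have $P_h(\theta)\asymp h/(h^2+|\theta|^2)$. We use $P_h*P_{h'}=P_{h+h'}$ and $\sup_{h>0}P_h*G\asymp MG$. We also use Harnack's inequality: $P_h(\theta)\asymp P_{h'}(\theta')$ when $h\asymp h'$ and $|\theta-\theta'|\lesssim h$.

Since $\int P_h(\theta)\log(1+|\theta|/h)\,d\theta\lesssim1$, for $b>0$ and $0\le h\lesssim\varrho$ we have
$$
w(\theta')\gtrsim\frac{b}{1+|\theta'-\theta|/\varrho}\ \text{ for all }\theta'
\quad\Longrightarrow\quad \exp(P_h*\log w(\theta))\gtrsim b. \tag{4.2}
$$

Finally, we quote [LP, Theorems 1.1 and 1.2] in dimension one, applied to the measure $|f|^p(1-|z|^2)d\lambda$. If $0<p,\kappa<\infty$, $0<q\le\infty$ and $1/q_1=1/q+1/\kappa$, then, uniformly in $f$ and in the measure $\lambda$,
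$$
\sup_{\|g\|_{H^\kappa}\le1}\|fg\|_{T_p^{q_1}(\lambda)}\asymp\|f\|_{T_p^q(\lambda)}. \tag{4.3}
$$

### Only the difference $1/s-1/q$ matters

**Lemma 4.** *Let $\lambda,\mu$ be any measures on $\mathbb D$. Let $C(q,s)$ be the supremum of $\|f\|_{T_t^s(\mu)}$ over analytic $f$ with $\|f\|_{T_p^q(\lambda)}\le1$. If $1/s-1/q=1/s_1-1/q_1$, then $C(q,s)\asymp C(q_1,s_1)$.*

*Proof.* We may assume $1/q_1-1/q=1/s_1-1/s=1/\kappa>0$. Applying (4.3) to both measures gives $C(q,s)\lesssim C(q_1,s_1)$.

For the converse we use the factorization idea of Cohn and Verbitsky [CV]. Let $\|f\|_{T_p^{q_1}(\lambda)}\le1$, and put
$$
A=1+\Big(\sum_I1_I\int_{Q_I}|f|^pd\lambda\Big)^{1/p},\qquad G=A^{q_1/\kappa}.
$$
Let $g$ be the outer function with boundary modulus $M_{\kappa/2}G$. Then $\|g\|_{H^\kappa}\lesssim1$. By (4.2), $|g|^{\kappa/2}\gtrsim\langle G^{\kappa/2}\rangle_I$ on $Q_I$; for $I=\mathbb T$ this is immediate.

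The set $E_I=\{\xi\in I:G^{\kappa/2}(\xi)\le2\langle G^{\kappa/2}\rangle_I\}$ has measure at least $|I|/2$, and
$$
\sum_I1_{E_I}\int_{Q_I}|f/g|^pd\lambda\lesssim(A/G)^p=A^{pq_1/q}.
$$
Hence $\|f/g\|_{T_p^q(\lambda)}\lesssim1$. For $q<\infty$ this follows from (4.1), and for $q=\infty$ by integrating over a dyadic arc. Since $f/g$ is analytic, (4.3) gives $\|f\|_{T_t^{s_1}(\mu)}\lesssim\|f/g\|_{T_t^s(\mu)}\lesssim C(q,s)$. ∎

### Only the moments matter

The next proof approximates a log-convex function by a sum of monomials; compare [AD].

**Lemma 5.** *If two radial weights satisfy $\int r^xd\omega_1\le\int r^xd\omega_2$ for all $x\ge0$, then $\|f\|^p_{A^p_{\omega_1}}\le C\|f\|^p_{A^p_{\omega_2}}$ for analytic $f$, with $C$ absolute.*

*Proof.* Let $f\not\equiv0$. By Hardy's convexity theorem, $H(y)=\log M_p(e^{-y},f)^p$ is convex and nonincreasing on $(0,\infty)$. For $c>0$, let $\ell_c$ be a supporting line at $c$. The set $\{H-\ell_c<1\}$ is an open interval containing $c$.

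Cover a compact interval $X\subset(0,\infty)$ by a minimal finite family of these intervals, with base points $c_1<\dots<c_N$. By minimality, no point lies in three of them.

Put $\Delta_i=H-\ell_{c_i}\ge0$. For $i<k$ the function $\ell_{c_i}-\ell_{c_k}$ is nonincreasing, so
$$
\Delta_k(y)\ge\Delta_i(y)+\Delta_k(c_i)\qquad(y\le c_i).
$$
In particular $\Delta_{i+2}(c_i)\ge\Delta_{i+1}(c_i)$. Thus $\Delta_{i+2}(c_i)\ge1$, since otherwise $c_i$ would lie in three intervals. Hence $\Delta_{i+2}(y)\ge\Delta_i(y)+1$ for $y\le c_i$. Symmetrically, $\Delta_{i-2}(y)\ge\Delta_i(y)+1$ for $y\ge c_i$.

It follows that $\sum_ie^{\ell_{c_i}}\le Ce^H$ on $(0,\infty)$, while $e^H\le e\sum_ie^{\ell_{c_i}}$ on $X$. Each $e^{\ell_{c_i}}$ is a positive multiple of some $r^x$ with $x\ge0$. Integrate, use the hypothesis, and let $X$ exhaust $(0,\infty)$. ∎

For $G\ge0$ on $\mathbb T$, $0<\eta\le1$ and analytic $f$, put
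$$
\mathcal E_\eta G(\xi)=\Big(\frac1{2\eta}\int_{|\theta-\xi|<\eta}G^p\,d\theta\Big)^{1/p},\qquad F(z)=\frac{|f(z)|}{W(y)},\qquad F_k(\theta)=F(e^{-y_k+i\theta}).
$$

**Proposition 6.** *For $q<\infty$ and analytic $f$,*
$$
\|f\|_{T_p^q(\omega)}\asymp\|(\mathcal E_{y_k}F_k)_{k\ge0}\|_{L^q(\ell^p)}.
$$

*Proof.* Let $\omega^*$ have mass $W(y_k)^{-p}$ at $e^{-y_k}$, $k\ge0$. Up to a change of aperture, the right side is $\|f\|_{T_p^q(\omega^*)}$. By (S1) and Lemma 5, the norms for $\omega$ and $\omega^*$ are equivalent when $q=p$. Lemma 4, with $t=p$ and $s=q$, extends both inequalities to every $q$. ∎

## 5. Reduction to a discrete inequality

By subharmonicity, $\sup_{\mathbb D\setminus\Omega}|f|\lesssim\|f\|_{T_p^q(\omega)}$. Also $1\in T_p^q(\omega)$. So the part of $\mu$ outside $\Omega$ contributes $\asymp\mu(\mathbb D\setminus\Omega)^{1/t}$ to $\mathbf C$, and we assume from now on that $\mu$ is carried by $\Omega$.

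The quantity $\mathcal N$ depends on $q,s$ only through $1/s-1/q$. By Lemma 4 we may therefore assume that $q,s<\infty$, and that $s>\gamma$ in case (b). Fix a positive integer $n$ with $\varepsilon:=2/n<\min(p,q)$.

For a family of numbers $c_{j,I}\ge0$, put
$$
c_j^*=\sup_Ic_{j,I}1_I,\qquad H_c=\Big(\sum_j(c_j^*)^p\Big)^{1/p},\qquad L_c=\Big(\sum_{j,I}(m_{j,I}c_{j,I})^t1_I\Big)^{1/t}.
$$
Let $\mathbf C_*$ be the best constant in
$$
\|L_c\|_{L^s}\le\mathbf C_*\|H_c\|_{L^q}. \tag{5.1}
$$
This section proves $\mathbf C\asymp\mathbf C_*$.

### Two real-variable lemmas

The first is the real-variable form of the embedding theorems of Carleson, Duren and Luecking.

**Lemma 7.** *Let $\sigma$ be a measure on $\Omega$. The best constant in*
$$
\Big(\int(\inf_{J_z}\phi)^t\,d\sigma(z)\Big)^{1/t}\le C\|\phi\|_{L^p},\qquad\phi\ge0,
$$
*is comparable to*
$$
\beta=\sup_K|K|^{-1/p}\sigma\{z:J_z\subset K\}^{1/t}\quad(t\ge p),\qquad
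\beta=\Big\|\Big(\int\frac{1_{J_z}}{\rho(z)}d\sigma\Big)^{1/t}\Big\|_{L^u}\quad(t<p).
$$
*Here $K$ runs over all arcs, including $\mathbb T$.*

*Proof.* Let $t\ge p$. The lower bound follows by taking $\phi=1_K$. For the upper bound, split the union of the arcs $J_z$ with $\inf_{J_z}\phi>b$ into its components. This gives
$$
\sigma\{z:\inf_{J_z}\phi>b\}\le\beta^t|\{\phi>b\}|^{t/p}\le\beta^t(\|\phi\|_p/b)^{t-p}|\{\phi>b\}| .
$$
Now integrate against $tb^{t-1}db$.

Let $t<p$. The upper bound follows from $\inf_{J_z}\phi^t\le\langle\phi^t\rangle_{J_z}$, Fubini and Hölder. For the lower bound take $\phi=(Mg)^{1/t}$ with $0\le g\in L^{p/t}$. Then $\inf_{J_z}\phi^t\ge\langle g\rangle_{J_z}$, and we conclude by duality, since $(p/t)'=u/t$. ∎

If $z\in Q_{j,I}$, then $J_z\subset2I$. Thus $m_{j,I}$ is comparable to the best constant in
$$
\Big(\int_{Q_{j,I}}(\inf_{J_z}\phi)^t\,d\nu\Big)^{1/t}\le C\Big(\frac1{|I|}\int_{2I}\phi^p\Big)^{1/p}. \tag{5.2}
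$$
If $\rho\asymp|I|$ on $Q_{j,I}$, then $\phi=1_{2I}$ is extremal up to a constant. This happens whenever $|I|\ge4y_j$.

**Lemma 8.** *For $0<\ell,\eta\le1$ and $G\ge0$, put*
$$
\mathcal P_{\ell,\eta}G=\sup\{(P_h*G^\varepsilon)^{1/\varepsilon}:\ h>0,\ h\ge\operatorname{dist}(\eta,[\ell/2,\ell])\}.
$$
*Then, for every $\xi$,*
$$
\Big(\frac1\ell\int_{|\theta-\xi|<2\ell}(\mathcal P_{\ell,\eta}G)^p\,d\theta\Big)^{1/p}\lesssim M_\varepsilon\mathcal E_\eta G(\xi).
$$
*In particular, taking $\ell=\eta$, we have $\mathcal E_\eta M_\varepsilon G\lesssim M_\varepsilon\mathcal E_\eta G$.*

*Proof.* Put $g=\mathcal E_\eta G$ and let $|\theta-\xi|<2\ell$. By Jensen's inequality, the mean of $G^\varepsilon$ over $(\xi'-\eta,\xi'+\eta)$ is at most $g(\xi')^\varepsilon$. Hence, for $h\ge\max(\ell,\eta)/4$, Harnack's inequality gives
$$
P_h*G^\varepsilon(\theta)\lesssim P_h*g^\varepsilon(\xi)\lesssim M(g^\varepsilon)(\xi). \tag{5.3}
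$$
If $\eta\notin[\ell/4,2\ell]$, this covers every admissible $h$.

Otherwise $\eta\asymp\ell$, and only $h<\ell$ remains. With $K=\{\theta':|\theta'-\xi|<4\ell\}$, for such $h$ we have
$$
P_h*G^\varepsilon(\theta)\lesssim M(G^\varepsilon1_K)(\theta)+P_\ell*G^\varepsilon(\theta).
$$
The second term obeys (5.3). By the maximal theorem in $L^{p/\varepsilon}$, the first contributes $\lesssim(\ell^{-1}\int_KG^p)^{1/p}$. Cover $K$ by boundedly many subarcs $K'$ of length $\eta$. For each of them,
$$
\Big(\frac1{2\eta}\int_{K'}G^p\Big)^{1/p}\le\inf_{K'}g\lesssim M_\varepsilon g(\xi).\qquad∎
$$

### Proof that $\mathbf C\lesssim\mathbf C_*$

We first show that, for analytic $f$, $z=e^{-y+i\theta}\in B_j$ and $\theta'\in J_z$,
$$
F(z)^\varepsilon\lesssim\sum_{|k-j|\le1}P_{\delta_j+|y-y_k|}*F_k^\varepsilon(\theta'). \tag{5.4}
$$
Each index $\delta_j+|y-y_k|$ is at least $\rho(z)$. By Harnack's inequality we may therefore take $\theta'=\theta$.

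Let $\psi\ge0$ be continuous on an annulus $y_-\le y\le y_+$ and subharmonic inside. By the maximum principle,
$$
\psi(y,\cdot)\le P_{y-y_-}*\psi(y_-,\cdot)+P_{y_+-y}*\psi(y_+,\cdot). \tag{5.5}
$$
The function $(|f|e^{xy})^\varepsilon$ is subharmonic in the punctured disc for every real $x$.

Put $d=\frac12\min(\delta_j,\,y_{j-1}-y_j,\,y_j-y_{j+1})\asymp\delta_j$. By (S2), $F^\varepsilon$ is comparable to a multiple of such a function on each of the three annuli
$$
[y_{j+1},y_j],\qquad[y_j,y_{j-1}],\qquad[y_j-d,y_j+d].
$$
For the third we use $(b_j-a_j)d\le1$. Applying (5.5) on the first two gives
$$
F^\varepsilon(y,\cdot)\lesssim\sum_{|k-j|\le1}P_{|y-y_k|}*F_k^\varepsilon\qquad(y_{j+1}\le y\le y_{j-1}). \tag{5.6}
$$

In $B_j$ we have $|y-y_{j\pm1}|\ge d$. So (5.6) implies (5.4) when $|y-y_j|\ge d/2$. When $|y-y_j|<d/2$, apply (5.5) on the third annulus and then (5.6) on its two boundary circles. The resulting Poisson kernel acting on $F_k^\varepsilon$ has index between $\max(d/2,|y-y_k|)$ and $3d+|y-y_k|$. This proves (5.4).

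For a nonempty $Q_{j,I}$, put
$$
\phi_{j,I}=\sum_{|k-j|\le1}\mathcal P_{|I|,y_k}F_k,\qquad c_{j,I}=\Big(\frac1{|I|}\int_{2I}\phi_{j,I}^p\Big)^{1/p},
$$
and put $c_{j,I}=0$ otherwise. By (5.4), $F(z)\lesssim\inf_{J_z}\phi_{j,I}$ on $Q_{j,I}$. Hence (5.2) gives $\|f\|_{T_t^s(\mu)}\lesssim\|L_c\|_s$.

By Lemma 8, $c_j^*\lesssim\sum_{|k-j|\le1}M_\varepsilon\mathcal E_{y_k}F_k$. The Fefferman–Stein inequality and Proposition 6 give $\|H_c\|_q\lesssim\|f\|_{T_p^q(\omega)}$. Thus $\mathbf C\lesssim\mathbf C_*$.

### Test functions

The following construction takes the place of an atomic decomposition. The use of random signs goes back to [L].

**Proposition 9.** *Let $0\le G_j\in L^p(\mathbb T)$, $j\ge1$, with only finitely many nonzero. Put $\Psi(z)=W(y)\inf_{J_z}G_j$ for $z\in B_j$. Then*
$$
\|\Psi\|_{T_t^s(\mu)}\lesssim\mathbf C\,\|(\mathcal E_{y_j}G_j)_j\|_{L^q(\ell^p)} .
$$

*Proof.* **Construction.** Fix $j$ with $\|G_j\|_p>0$. Let $N=\lfloor(b_j-a_j)/n\rfloor$, and let $\mathcal K_N$ be the Fejér kernel of degree $N$, with integral $1$. Then
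$$
w=\mathcal K_N*M(G_j^\varepsilon)
$$
is a strictly positive trigonometric polynomial of degree at most $N$. By the Fejér–Riesz theorem, $w=|U|^2$ on the unit circle, where $U$ is a polynomial of degree at most $N$ without zeros in $\overline{\mathbb D}$.

Put $U^*(\zeta)=\zeta^N\overline{U(1/\bar\zeta)}$. By the maximum principle and reflection, $|U^*|\le|U|$ inside the unit circle and $|U|\le|U^*|$ outside. With $\zeta=e^{y_j}z$, define the polynomials
$$
R_{j,1}(z)=W(y_j)\,\zeta^{\lceil a_j\rceil}U(\zeta)^n,\qquad R_{j,2}(z)=W(y_j)\,\zeta^{\lceil a_j\rceil}U^*(\zeta)^n .
$$
The function $\log|U|$ is harmonic in the disc, and $|\lceil a_j\rceil+nN-b_j|\le n$. Therefore
$$
R_j(z):=\max_{i=1,2}|R_{j,i}(z)|\asymp V_j(y)\exp\Big(\frac1\varepsilon P_{|y-y_j|}*\log w(\theta)\Big),\qquad0<y\le y_0. \tag{5.7}
$$

**Lower bound.** For $z\in B_j$ and all $\theta'$,
$$
M(G_j^\varepsilon)(\theta')\gtrsim\frac{\inf_{J_z}G_j^\varepsilon}{1+|\theta'-\theta|/\rho(z)} .
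$$
The kernel $\mathcal K_N\ge0$ has mass $\gtrsim1$ within distance $1/(N+1)$ of $0$, and $1/(N+1)\le n\delta_j\lesssim\rho(z)$. So $w$ obeys the same lower bound. By (4.2), (5.7) and (S2),
$$
R_j\gtrsim\Psi\quad\text{on }B_j. \tag{5.8}
$$

**Upper bound.** On the circle $y=y_k$, (5.7), Jensen's inequality and (S3) give
$$
R_j/W(y_k)\lesssim e^{-c_0|j-k|}\,\mathcal P_{y_k,y_j}(w^{1/\varepsilon}).
$$
Fejér means are dominated by $M$, so $w^{1/\varepsilon}\lesssim M_\varepsilon M_\varepsilon G_j$. Three applications of Lemma 8 yield
$$
\mathcal E_{y_k}\big(R_j(y_k,\cdot)/W(y_k)\big)\lesssim e^{-c_0|j-k|}\,g_j,\qquad g_j:=M_\varepsilon M_\varepsilon M_\varepsilon\mathcal E_{y_j}G_j .
$$
Let $f=\sum_{j,i}\pm R_{j,i}$ and $\tau=\min(1,p)$. Then $(\mathcal E_{y_k}F_k)^\tau\lesssim\sum_je^{-c_0\tau|j-k|}g_j^\tau$. Young's inequality in $\ell^{p/\tau}$, the Fefferman–Stein inequality and Proposition 6 give, for every choice of signs,
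$$
\|f\|_{T_p^q(\omega)}\lesssim\|(\mathcal E_{y_j}G_j)_j\|_{L^q(\ell^p)}. \tag{5.9}
$$

**Averaging.** Choose the signs independently and uniformly, and let $\beta=\min(1,s,t)$. Since $|2b|^\beta\le|a+b|^\beta+|a-b|^\beta$, we have $\mathbb E|f|^\beta\ge\frac12R_j^\beta$ for every $j$. By (5.8) and Minkowski's inequality in $T_{t/\beta}^{s/\beta}(\mu)$,
$$
\|\Psi\|_{T_t^s(\mu)}^\beta\lesssim\mathbb E\|f\|_{T_t^s(\mu)}^\beta .
$$
Now use (5.9). ∎

### Proof that $\mathbf C_*\lesssim\mathbf C$

It suffices to consider finitely supported families $c$ that vanish when $Q_{j,I}$ is empty. All arcs that occur then have $|I|>y_j/2$.

By (5.2), choose $\phi_{j,I}\ge0$ supported in $2I$ with
$$
\int\phi_{j,I}^p\le2|I|,\qquad\int_{Q_{j,I}}(\inf_{J_z}\phi_{j,I})^t\,d\nu\gtrsim m_{j,I}^t .
$$
When $|I|\ge4y_j$, take $\phi_{j,I}=1_{2I}$. Put $G_j=\max_Ic_{j,I}\phi_{j,I}$. The corresponding $\Psi$ satisfies $\|L_c\|_s\lesssim\|\Psi\|_{T_t^s(\mu)}$.

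An arc $I$ contributes to $\mathcal E_{y_j}G_j(\xi)$ only if $\xi\in6I$, and then $c_{j,I}\lesssim M_\varepsilon c_j^*(\xi)$. The contributing arcs with $|I|\ge4y_j$ have $\phi_{j,I}\le1$. The others are boundedly many, and each has $\mathcal E_{y_j}\phi_{j,I}\lesssim1$. Hence $\mathcal E_{y_j}G_j\lesssim M_\varepsilon c_j^*$.

Proposition 9 and the Fefferman–Stein inequality now give $\|L_c\|_s\lesssim\mathbf C\|H_c\|_q$. ∎

## 6. Solution of the discrete inequality

It remains to prove $\mathbf C_*\asymp\mathcal N$. By monotone convergence we may assume that only finitely many $m_{j,I}$ are nonzero. The argument applies to any nonnegative family $m$.

**Case (a).** Put $G=(\sum_jA_{j,\mathbb T}^u)^{1/u}$. Hölder's inequality gives $L_c\le GH_c$, and then $\mathbf C_*\le\|G\|_v$.

For the converse, put
$$
\alpha_{j,I}=\sum_{I'\supset I}m_{j,I'}^t,\qquad Z_I=\sum_j\alpha_{j,I}^{u/t},\qquad\beta=\frac v{uq}-\frac1p .
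$$
Let $c_{j,I}=\alpha_{j,I}^{u/(tp)}Z_I^\beta$ when $m_{j,I}>0$, and $c_{j,I}=0$ otherwise. Note that
$$
\frac up=\frac ut-1,\qquad1+\beta t=\frac{tv}{us}>0,\qquad1+\beta p=\frac{pv}{uq}>0 .
$$

Fix $\xi$. Along the decreasing chain of dyadic arcs containing $\xi$, the numbers $\alpha_{j,I}$ and $Z_I$ increase, and $Z_I$ eventually equals $G(\xi)^u$. Let $\Delta$ denote the increment from the preceding arc, starting from $0$. Terms with zero increment are omitted below.

We use $b^\kappa-a^\kappa\asymp(b-a)b^{\kappa-1}$ for $0\le a<b$ and fixed $\kappa>0$. Since $m_{j,I}^t=\Delta\alpha_{j,I}$,
$$
L_c(\xi)^t\asymp\sum_{I\ni\xi}\sum_j\Delta(\alpha_{j,I}^{u/t})\,Z_I^{\beta t}=\sum_{I\ni\xi}(\Delta Z_I)\,Z_I^{\beta t}\asymp G(\xi)^{tv/s}.
$$
If $\beta\ge0$, then $H_c^p\le G^{u(1+\beta p)}=G^{pv/q}$ directly. If $\beta<0$, then $c_{j,I}^p\le\sum_{I'\supset I}\Delta(\alpha_{j,I'}^{u/t})Z_{I'}^{\beta p}$, and so
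$$
H_c(\xi)^p\le\sum_{I\ni\xi}(\Delta Z_I)\,Z_I^{\beta p}\asymp G(\xi)^{pv/q}.
$$
Thus (5.1) gives $\|G\|_v^{v/s}\lesssim\mathbf C_*\|G\|_v^{v/q}$, that is, $\mathcal N\lesssim\mathbf C_*$.

**Necessity in (c) and (d).** Keep only the $m_{j,I}$ with $I\subset K$, so that $L_c$ is supported in $K$. For $0<\tilde v<\infty$ and $1/\tilde s=1/q+1/\tilde v$, Hölder's inequality gives
$$
\|L_c\|_{\tilde s}\le|K|^{1/\tilde v}\,\mathbf C_*\|H_c\|_q .
$$
In (c), apply case (a) with $\tilde v=u$. In (d), keep only one value of $j$. Then $H_c$ does not depend on $p$, so we may apply case (a) with $p$ replaced by $2t$ and with $\tilde v=t$.

**Sufficiency in (b) and (d).** In (d), set $\gamma=t$ and $v=\infty$. Put
$$
\kappa_{j,K}=\langle A_{j,K}^\gamma\rangle_K^{1/\gamma},\qquad\mathcal C=\sup_{j,K}\kappa_{j,K}1_K,
$$
so that $\mathcal N=\|\mathcal C\|_v$ in both cases. The set $E_{j,I}=\{\xi\in I:A_{j,I}(\xi)^\gamma\le2\kappa_{j,I}^\gamma\}$ has measure at least $|I|/2$. Given $j$ and $\xi$, let $K$ be the largest arc with $\xi\in E_{j,K}$, if there is one. Then
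$$
\sum_Im_{j,I}^t1_{E_{j,I}}(\xi)\le A_{j,K}(\xi)^t\lesssim\mathcal C(\xi)^t .
$$
By (4.1) and $t\ge p$, we get $\|L_c\|_s\lesssim\|\mathcal CH_c\|_s\le\mathcal N\|H_c\|_q$.

**Sufficiency in (c).** The sets $E_I=\{\xi\in I:\sum_jA_{j,I}(\xi)^u\le2\mathcal N^u\}$ have measure at least $|I|/2$. The same largest-arc argument gives
$$
\sum_j\Big(\sum_Im_{j,I}^t1_{E_I}\Big)^{u/t}\le2\mathcal N^u .
$$
Now (4.1) and Hölder's inequality in $j$ give $\|L_c\|_q\lesssim\mathcal N\|H_c\|_q$.

**Necessity in (b).** For $k\in\mathbb Z$, let $\mathcal F_k$ be the family of maximal dyadic arcs $K$ with $\sup_j\kappa_{j,K}>2^k$. These arcs partition $\{\mathcal C>2^k\}$. For each of them choose $j(k,K)$ with $\kappa_{j(k,K),K}>2^k$. Put
$$
c_{j,I}=\sup\{2^{kv/q}:\ I\subset K\in\mathcal F_k,\ j=j(k,K)\},\qquad\sup\emptyset=0 .
$$
Then
$$
H_c^p\le\sum_k2^{kvp/q}1_{\{\mathcal C>2^k\}}\lesssim\mathcal C^{vp/q}.
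$$
On $K\in\mathcal F_k$ we have $L_c\ge2^{kv/q}A_{j(k,K),K}$, so $M_\gamma L_c\ge2^{k(1+v/q)}=2^{kv/s}$ there. Hence $\mathcal C^{v/s}\lesssim M_\gamma L_c$. Since $\gamma<s$, the maximal theorem gives $\mathcal N^{v/s}\lesssim\mathbf C_*\mathcal N^{v/q}$, that is, $\mathcal N\lesssim\mathbf C_*$.

**Case (e).** Testing on families supported on a single arc $I$ gives $\mathcal N\le\mathbf C_*$. Conversely, let $\|H_c\|_q=1$. Then $\|(c_{j,I})_j\|_{\ell^p}\le\inf_IH_c\le|I|^{-1/q}$. By Hölder's inequality in $j$,
$$
L_c(\xi)^t\le\mathcal N^t\sum_{I\ni\xi}|I|^{t/q-t/s}\min\big(H_c(\xi),|I|^{-1/q}\big)^t\lesssim\mathcal N^tH_c(\xi)^{tq/s}.
$$
The last step is Hedberg's argument: split the sum at $|I|=H_c(\xi)^{-q}$ into two geometric series. Hence $\|L_c\|_s\lesssim\mathcal N$.

This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Corollary 2.** We may assume that $\lambda$ is carried by $\Omega$. Take $q=p$, $s=t$ and $d\mu=d\lambda/(1-|z|)$. We claim that the embedding is equivalent to
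$$
\sum_j\int_{B_j}(\inf_{J_z}G_j)^t\,W^td\lambda\le C\Big(\sum_j\|G_j\|_p^p\Big)^{t/p}\qquad\text{for all }G_j\ge0. \tag{7.1}
$$
Necessity is Proposition 9, since $\|\mathcal E_\eta G\|_p=\|G\|_p$. For sufficiency, take $G_j=\sum_{|k-j|\le1}M_\varepsilon F_k$ and use (5.4) and Proposition 6.

Let $\beta_j$ be the quantity in Lemma 7 for $\sigma=W^t\lambda|_{B_j}$. By that lemma, (7.1) holds exactly when $(\beta_j)$ multiplies $\ell^p$ into $\ell^t$, that is, when $(\beta_j)\in\ell^u$. This is the stated condition. ∎

**Corollary 3.** Necessity is clear. For sufficiency, use the canonical skeleton for $p=2$. With $z=e^{-y+i\theta}$ and $a=e^{-y'+i\theta'}$, the reproducing kernel is
$$
\mathcal B(z,a)=W(y)W(y')\sum_{k\ge0}\pi_ke^{ik(\theta-\theta')},\qquad\pi_k=e^{-D(k,y)-D(k,y')}.
$$

Fix $j$ and an arc $K$, and suppose that $X=\{z\in B_j:J_z\subset K,\ y\le y_j\}$ is nonempty. Put $y'=\inf_Xy$ and $\varrho=\delta_j+y_j-y'$. Then $\varrho\lesssim|K|$, $\varrho\le1$ and $\varrho\le3(y'-y_{j+1})$. By (3.1), for every $\eta$,
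$$
D(x,y')=D(b_j,y')+D(x,\eta)-D(b_j,\eta)+(x-b_j)(y'-\eta). \tag{7.2}
$$

Take $\eta=y_j$ and use (3.4). We get $D(x,y')\le2$ on $[b_j-1/\varrho,b_j]\subset[a_j,b_j]$. The same bound holds with $y'$ replaced by any $y\in[y',y_j]$.

We also have
$$
D(x,y')\ge\tfrac13\varrho\,|x-b_j|-2\qquad(x\ge0).
$$
For $x\ge b_j$, take $\eta=y_{j+1}$ in (7.2). For $x\le b_j$, take $\eta=y_j$ and use $D(x,y_j)\ge\delta_j(b_j-x)-1$, which follows from convexity.

Consequently, for $z\in X$,
$$
\sum_k\pi_k\gtrsim\varrho^{-1},\qquad\sum_k|k-b_j|\,\pi_k\lesssim\varrho^{-2},\qquad\mathcal B(a,a)\lesssim W(y')^2/\varrho .
$$
Moreover $|\sum\pi_ke^{ik\tau}|\ge\sum\pi_k-|\tau|\sum|k-b_j|\pi_k$. So there is $c_1>0$ such that
$$
|k_a(z)|^2\gtrsim W(y)^2/\varrho\qquad(z\in X,\ |\theta-\theta'|\le c_1\varrho).
$$

Cover $K$ by $\lesssim|K|/\varrho$ arcs of length $c_1\varrho$ and let $\theta'$ run over their centres. This gives
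$$
\int_XW^2d\lambda\lesssim|K|\,\sup_a\int|k_a|^2d\lambda .
$$
The part with $y\ge y_j$ is symmetric, with $a_j$ and $y_{j-1}$ in place of $b_j$ and $y_{j+1}$. Corollary 2 finishes the proof. ∎
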